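\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\lB}{\bar B}
\newcommand{\lF}{\bar F}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\im}{\operatorname{im}}

\title{Exact conditions for coalgebraic notions of bisimulation to agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Staton gave sufficient conditions for four implications between coalgebraic notions of bisimulation. We give necessary and sufficient conditions for all four, for any endofunctor on a category with finite limits, images and binary coproducts. We then determine which functors meet them. For an arbitrary endofunctor on Stone spaces or compact Hausdorff spaces, all kernel bisimulations are Aczel--Mendler bisimulations if and only if the functor preserves nonempty pullbacks. In particular, weak pullback preservation there implies pullback preservation. The same criterion holds for locally monotone functors on posets and domains. For finitary set functors extended to a Grothendieck topos, we give a complete classification in terms of Booleanness and finite symmetry groups.
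\end{abstract}

\maketitle

\section*{Introduction}

\noindent A coalgebra $X\to BX$ describes a system whose states form an object of a category $\C$ and whose type of transition is an endofunctor $B$. At this level of generality, bisimulation splits into several notions. Staton~\cite{staton} compared four of them: the bisimulations of Aczel and Mendler (AM), those of Hermida and Jacobs (HJ), AM-precongruences, and kernel bisimulations. By his main theorem \cite[Thm.~4.1]{staton}, AM-bisimulations are HJ-bisimulations, and these are AM-precongruences. If $\C$ has pushouts, each AM-precongruence lies in a kernel bisimulation. The theorem also has four implications in the opposite direction, each with a hypothesis:
\begin{enumerate}[$\bullet$]
\item kernel $\Rightarrow$ AM, if $B$ preserves weak pullbacks;
\item kernel $\Rightarrow$ HJ, if $B$ covers pullbacks;
\item kernel $\Rightarrow$ precongruence, if $\C$ is regular and $B$ preserves pullbacks along monos;
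\item HJ $\Rightarrow$ AM, under any one of four assumptions on $\C$ and $B$.
\end{enumerate}
This article determines when these four implications hold.

\subsection*{Exact conditions}
Theorem~\ref{thm:main} replaces each hypothesis by one that is necessary and sufficient. It assumes nothing about $B$. The conditions are simplest when $B$ is strong or pointed, or when the nonempty objects of $\C$ have points. For example, kernel $\Rightarrow$ AM then holds exactly when, for every pullback $R=X\times_ZY$, the morphism
\[
R\times BR\longrightarrow R\times(BX\times_{BZ}BY)
\]
is a split epi.

\subsection*{Spaces, domains and toposes}
Over $\Set$, weak pullback preservation is much more common than pullback preservation, and this is what makes AM-bisimulation useful for nondeterministic and probabilistic systems. We show that the difference disappears in several other standard base categories. In each of the following settings, kernel $\Rightarrow$ AM holds \emph{if and only if the functor preserves nonempty pullbacks}:
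\begin{enumerate}[$\bullet$]
\item arbitrary endofunctors on Stone spaces or compact Hausdorff spaces, with no continuity assumption (Theorem~\ref{thm:compact});
\item locally monotone endofunctors on posets, $\omega$-cpos or dcpos (Theorem~\ref{thm:order});
\item finitary set functors, when extended to a non-Boolean Grothendieck topos (Theorem~\ref{thm:topos}).
\end{enumerate}
Theorem~\ref{thm:topos} also settles the Boolean case. For instance, on nominal sets the implications kernel $\Rightarrow$ AM and HJ $\Rightarrow$ AM both hold for finite distributions and both fail for finite multisets.

\subsection*{Relationship with earlier work}
Converse results are known over $\Set$. Gumm and Schr\"oder \cite{gs00,gs05} recover weak limit preservation from properties of bisimulations, and Theorem~\ref{thm:main} extends their use of constant coalgebras as tests. Goncharov et al.\ \cite{ghnsw1,ghnsw2} show that a set functor acts monotonically on difunctional relations exactly when it preserves pullbacks with an invertible projection, and derive a sound and complete notion of bisimulation. Proposition~\ref{prop:D}(1,2) carries their equivalence to other categories. Precongruences between two $\Set$-coalgebras are studied in \cite{hkp}, and Kupke~\cite{kupke} announced a related characterization of set functors.

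Outside $\Set$, Dubut~\cite{dubut} modifies AM-bisimulation so that it behaves well in regular categories. Flynn-Connolly, Basold and Ford~\cite{fbf} describe, for a given coalgebra over modules, an obstruction in $\mathrm{Ext}^1$. The closest precedents for our classifications concern single functors. Bezhanishvili, Fontaine and Venema~\cite{bfv} show that the Vietoris functor does not preserve weak pullbacks, and separate AM- from HJ-bisimulation for it. The free semilattice functor on a topos preserves weak pullbacks only in the Boolean case; see \cite[Ex.~1.4]{jptww} and \cite[Sec.~3]{staton}.

\subsection*{Questions not considered}
As in \cite{staton}, the implications concern all bisimulations of a given kind. We do not treat the weaker question of whether the notions relate the same pairs of states. The forward implications of Staton's theorem need no hypothesis on $B$, and we leave them unchanged.

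\section{Bisimulation: definitions and notation}

\subsubsection*{Context}
Throughout, $\C$ has finite limits and images, and $B$ is an endofunctor on $\C$. Thus every morphism is a cover followed by a mono. Covers are epi and are left orthogonal to monos.

\medskip
A \emph{relation} is a jointly monic span $X\xleftarrow{p}R\xrightarrow{q}Y$. A \emph{cocone} on it is a cospan $(i,j)$ with $ip=jq$. We write the image factorization of $\pr{Bp,Bq}$ as
\[
BR\xrightarrow{\ e_R\ }\lB R\mono BX\times BY .
\]
We say that $B$ \emph{preserves} the relation $R$ if $e_R$ is invertible.

\begin{defi}
Let $a\colon T\to BX$ and $b\colon T\to BY$. With respect to $R$, the pair $(a,b)$ is
\begin{enumerate}[$\bullet$]
\item an \emph{AM-pair} if it has a \emph{coupling}, that is, some $t\colon T\to BR$ with $Bp\,t=a$ and $Bq\,t=b$;
\item an \emph{HJ-pair} if $\pr{a,b}$ factors through $\lB R$;
\item a \emph{precongruence pair} if $Bi\,a=Bj\,b$ for every cocone $(i,j)$ on $R$.
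\end{enumerate}
Given coalgebras $h\colon X\to BX$ and $k\colon Y\to BY$, the relation $R$ is an \emph{AM-bisimulation}~\cite{am}, an \emph{HJ-bisimulation}~\cite{hj} or an \emph{AM-precongruence}~\cite{am,staton} if $(hp,kq)$ is a pair of the corresponding kind. It is a \emph{kernel bisimulation} if it is the pullback in $\C$ of a cospan of homomorphisms $(X,h)\to(Z,z)\leftarrow(Y,k)$.
\end{defi}

\begin{lem}\label{lem:pairs}\leavevmode
\begin{enumerate}[\rm(1)]
\item Each kind of pair is stable under precomposition.
\item Suppose that $u\colon X\to X'$ and $v\colon Y\to Y'$ carry $R$ into $R'$. If $(a,b)$ is a pair of one of the three kinds for $R$, then $(Bu\,a,Bv\,b)$ is a pair of that kind for $R'$.
\item If $c$ is a cover and $(ac,bc)$ is an HJ-pair, then so is $(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate, and (3) is orthogonality. In (2), the morphism $BR\to BR'$ transports couplings, and it induces $\lB R\to\lB R'$ by orthogonality. A cocone $(i,j)$ on $R'$ gives a cocone $(iu,jv)$ on $R$.
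\end{proof}

\section{Conditions on endofunctors}

\noindent Consider a cospan $X\xrightarrow fZ\xleftarrow gY$ with pullback $(R,p,q)$. Put $P=BX\times_{BZ}BY$ and let $m\colon BR\to P$ be the comparison morphism. The \emph{generic pair} of the cospan is the composite
\[
R\times P\longrightarrow P\mono BX\times BY .
\]
We consider three conditions on the cospan.
\begin{enumerate}
\item[(W)] The generic pair is an AM-pair for $R$. Equivalently, $R\times m$ is a split epi.
\item[(C)] The generic pair is an HJ-pair for $R$. If $\C$ is regular, this says that $R\times m$ is a cover.
\item[(D)] The generic pair is a precongruence pair for $R$.
\end{enumerate}
The generic pair of a \emph{relation} $R$ is defined in the same way, with $P=\lB R$. It gives a condition on the relation.
\begin{enumerate}
\item[(L)] The generic pair is an AM-pair for $R$. Equivalently, $R\times e_R$ is a split epi.
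\end{enumerate}
Each condition says that every $T\to P$ is a pair of the stated kind, provided that there is some morphism $T\to R$. If $R$ has a global element, the factor $R$ can therefore be dropped. If $R$ is a strict initial object, the conditions hold trivially.

\subsection{Checking condition (D)}
Condition (D) quantifies over cocones. It can often be reduced to the following property of $B$.
\begin{enumerate}
\item[(I)] Condition (W) holds for every cospan whose projection $p\colon R\to X$ is invertible.
\end{enumerate}
For such a cospan $m$ is a split mono, so (W) says that $R\times m$ is invertible. Already on $\Set$, condition (I) is strictly weaker than preservation of pullbacks along monos, as the monotone neighbourhood functor shows~\cite{ghnsw1}.

Say that $\C$ \emph{has gluing} if every span that arises as a pullback has a pushout, and some faithful functor from $\C$ to a topos preserves pullbacks and these pushouts.

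In a topos, the pushout $O$ of the pullback of $(f,g)$ is the quotient of $X+Y$ in which two elements are identified when they are equal or have a common image in $\im f\cap\im g$. Toposes have gluing, and so do topological and measurable spaces. So do compact Hausdorff spaces, since this equivalence relation is closed. Each fibre of $O\to Z$ is a point or a fibre of $f$ or $g$. Hence $O$ is totally disconnected when $X,Y,Z$ are Stone spaces, and its preorder is antisymmetric when they are posets. Thus Stone spaces and posets have gluing too.

\begin{prop}\label{prop:D}\leavevmode
\begin{enumerate}[\rm(1)]
\item If every cospan satisfies {\rm(D)}, then $B$ satisfies {\rm(I)}.
\item If $\C$ has gluing, the converse holds.
\item Suppose that $\C$ has an orthogonal factorization system $(\mathsf E,\mathsf M)$ in which $\mathsf E$ consists of epis and is stable under pullback, and $\mathsf M$ consists of monos. If $B$ preserves pullbacks along monos, then every cospan satisfies {\rm(D)}.
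\end{enumerate}
\end{prop}

Item (3) extends an argument from \cite[Sec.~4]{staton} for regular categories. It also applies to posets and to topological, measurable and metric spaces, with $\mathsf E$ the surjections.

\begin{proof}
For (1), identify $R$ with $X$ along $p$. Then $(q,1_Y)$ is a cocone, so the generic pair $(a,b)$ satisfies $Bq\,a=b$. Thus $a$ is a coupling.

In (2) and (3), let $(a,b)$ be the generic pair of $(f,g)$. For (2), form the following three pushouts.
\begin{enumerate}[$\bullet$]
\item $(O,i,j)$ is the pushout of $R$.
\item $c\colon X\to X'$ is the common leg of the pushout of the kernel pair of $f$. Write $f=nc$.
\item $(O',i',j')$ is the pushout of the pullback of $(n,g)$.
\end{enumerate}
There are morphisms $O\xrightarrow uO'\xrightarrow vZ$ with $ui=i'c$, $uj=j'$, $vi'=n$ and $vj'=g$. We claim that the projections
\[
X'\times_ZO'\to X'\qquad\text{and}\qquad Y\times_{O'}O\to Y
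\]
are invertible. They have sections $\pr{1,i'}$ and $\pr{1,j}$. Faithful functors reflect monos, so it suffices to show that these sections are onto in the topos, where we argue with elements.

There $n$ is the inclusion of $\im f$. An element of $O'$ over $n(x')$ comes either from $x'$ or from some $y$ with $gy=nx'$, so it equals $i'x'$. Next suppose that $u(o)=j'y$. If $o=ix$, then $fx=gy$ and $o=jy$. If $o=jy'$, then $j'y'=j'y$, so either $y'=y$ or $gy'=gy\in\im f$. Again $o=jy$. This proves the claim.

The domain of $(a,b)$ maps to $R$, hence to $X'$ and to $Y$. So (I) applies to both pullbacks. The first turns $Bn(Bc\,a)=Bv(Bj'\,b)$ into $Bi'(Bc\,a)=Bj'\,b$, that is, $Bu(Bi\,a)=Bj'\,b$. The second turns this into $Bi\,a=Bj\,b$. Every cocone on $R$ factors through $(i,j)$, so (D) holds.

For (3), let $J$ be the intersection of the $\mathsf M$-images of $f$ and $g$. Put
\[
X_0=f^{-1}J=f^{-1}(\im g),\qquad Y_0=g^{-1}J=g^{-1}(\im f).
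\]
Since $Bf\,a=Bg\,b$, the hypothesis on $B$ makes $a$ factor through $BX_0$ and $b$ through $BY_0$. We have $R=X_0\times_JY_0$, and both projections are in $\mathsf E$ by stability.

Given a cocone $(i,j)$ with vertex $V$, let $O\mono Z\times V$ be the $\mathsf M$-image of $\pr{fp,ip}$. By orthogonality, $\pr{f,i}$ and $\pr{g,j}$ restrict to morphisms $X_0\to O\leftarrow Y_0$. The projection $O\to Z$ is monic. Indeed, after precomposition with a morphism in $\mathsf E$, two generalized elements of $O$ with the same image in $Z$ come from $(x,y),(x',y')\in R$ with $fx=fx'$. Then $(x,y')\in R$, so $ix=jy'=ix'$.

Now $B$ preserves monos, since it preserves their kernel pairs. So $a$ and $b$ have the same image in $BO$, and hence in $BV$.
\end{proof}

\section{Comparing the notions of bisimulation}

\noindent Call a cospan \emph{realized} if there are coalgebra structures that make it a cospan of homomorphisms. Call a relation \emph{realized} if it is an HJ-bisimulation for some coalgebra structures. In the next theorem, only the existence of these structures matters: the conditions themselves do not mention them.

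\begin{thm}\label{thm:main}
Let $B$ be any endofunctor on a category $\C$ with finite limits, images and binary coproducts.
\begin{enumerate}[\rm(1)]
\item All kernel bisimulations are AM-bisimulations if and only if all realized cospans satisfy {\rm(W)}.
\item All kernel bisimulations are HJ-bisimulations if and only if all realized cospans satisfy {\rm(C)}.
\item All kernel bisimulations are AM-precongruences if and only if all realized cospans satisfy {\rm(D)}.
\item All HJ-bisimulations are AM-bisimulations if and only if all realized relations satisfy {\rm(L)}.
\end{enumerate}
The word `realized' can be deleted throughout in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $B$ is pointed, that is, there is a natural transformation $1_\C\to B$;
\item $B$ has a strength with respect to products;
\item every object of $\C$ has a global element or is a strict initial object.
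\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, coproducts are not needed.
\end{thm}

In cases (a)--(c), with Proposition~\ref{prop:D}, the situation is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Implication & Holds if and only if & Extra assumption\\ \hline
kernel $\Rightarrow$ AM & every $R\times m$ is a split epi & none\\
kernel $\Rightarrow$ HJ & every $R\times m$ is a cover & $\C$ is regular\\
kernel $\Rightarrow$ precongruence & $R\times m$ is invertible whenever $p$ is & $\C$ has gluing\\
HJ $\Rightarrow$ AM & every $R\times e_R$ is a split epi & none
\end{tabular}
\end{center}

The `if' directions of the theorem do not use coproducts, and they contain items (4)--(7) of \cite[Thm.~4.1]{staton}. Weak pullback preservation gives (W), and covering pullbacks gives (C). Proposition~\ref{prop:D}(3) gives (D) under the hypotheses of item (6). Each hypothesis of item (7) is used in \cite{staton} to split $e_R$, which gives (L).

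\subsection{Proof of Theorem~\ref{thm:main}}
We treat the four items together. Each concerns an implication from a \emph{source kind} of bisimulation (kernel or HJ) to a \emph{target kind} (AM, HJ or precongruence).

\subsubsection*{Sufficiency}
If $R$ is a bisimulation of the source kind, then its cospan, or $R$ itself, is realized. Moreover $\pr{hp,kq}$ factors through $P$. So $(hp,kq)$ is the generic pair precomposed with a morphism $R\to R\times P$, and Lemma~\ref{lem:pairs}(1) applies.

\subsubsection*{Necessity}
Assume the implication. Take a cospan or relation realized by structures $h,k$ and, for a cospan, $z$. Put $T=R\times P$, with projection $r\colon T\to R$ and generic pair $(a,b)$.

We adjoin $T$ as an object of new states. Writing $\iota$ for second coproduct injections, define coalgebras on $X'=T+X$ and $Y'=T+Y$ by
\[
h'=B\iota\circ[a,h],\qquad k'=B\iota\circ[b,k].
\]
The morphisms $u=[pr,1]\colon X'\to X$ and $v=[qr,1]\colon Y'\to Y$ are retractions of $\iota$. We will find a bisimulation $(R',p',q')$ of the source kind between $(X',h')$ and $(Y',k')$ such that
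\begin{enumerate}[(i)]
\item the pair of injections $T\to X'\times Y'$ factors through $R'$;
\item $u$ and $v$ carry $R'$ into $R$.
\end{enumerate}
This suffices. By the implication, $(h'p',k'q')$ is a pair of the target kind for $R'$. By (i), so is $(B\iota\,a,B\iota\,b)$. By (ii) and Lemma~\ref{lem:pairs}(2), $(a,b)$ is a pair of the target kind for $R$.

For a cospan, give $T+Z$ the structure $B\iota\circ[Bf\,a,z]$. Since $Bf\,a=Bg\,b$, both $1+f$ and $1+g$ are homomorphisms. Let $R'$ be their pullback. Then (i) is clear. The morphism $w=[fpr,1]\colon T+Z\to Z$ satisfies $w(1+f)=fu$ and $w(1+g)=gv$, which gives (ii).

For a relation, let $R'$ be the image of $\pr{1+p,1+q}\colon T+R\to X'\times Y'$, with cover $c\colon T+R\to R'$. Again (i) is clear. Property (ii) follows by orthogonality from $\pr{up',vq'}c=\pr{p,q}[r,1]$. On the two summands, $(h'p'c,k'q'c)$ restricts to
\[
(B\iota\,a,\ B\iota\,b)\qquad\text{and}\qquad(B\iota\,hp,\ B\iota\,kq).
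\]
Both are HJ-pairs for $R'$, because the injections $\iota$ carry $R$ into $R'$. Hence $(h'p'c,k'q'c)$ is an HJ-pair, and $R'$ is an HJ-bisimulation by Lemma~\ref{lem:pairs}(3).

\subsubsection*{The cases {\rm(a)--(c)}}
In case (a), the components of the natural transformation realize every cospan and every relation.

In cases (b) and (c), assume the implication and take any cospan or relation. Now write $a,b$ for the projections from $P$ to $BX$ and $BY$. If $P$ is strict initial, then $R\times P$ is initial and there is nothing to prove. Otherwise there are morphisms
\[
\sigma_A\colon P\times BA\to B(P\times A),\qquad\text{natural in $A$, with } B\pi_2\,\sigma_A=\pi_2 .
\]
In case (b) the strength provides them. In case (c), compose $\pi_2$ with the image under $B$ of the morphism $A\to P\times A$ given by a global element of $P$.

Give $P\times X$ and $P\times Y$ the structures
\[
h'=\sigma_X\pr{1,a}\pi_1,\qquad k'=\sigma_Y\pr{1,b}\pi_1 .
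\]
Then $P\times R$, with legs $1\times p$ and $1\times q$, is a bisimulation of the source kind. For a cospan, it is the pullback of the homomorphisms $1\times f$ and $1\times g$, where $P\times Z$ has the structure $\sigma_Z\pr{1,Bf\,a}\pi_1$. For a relation, the pair $(\sigma_X\pr{1,a},\sigma_Y\pr{1,b})$ precomposed with $e_R$ has the coupling $\sigma_R\pr{e_R,1}$, so Lemma~\ref{lem:pairs}(3,1) applies.

Hence $P\times R$ is of the target kind. Applying Lemma~\ref{lem:pairs}(2) to the projections $\pi_2$ shows that $(a\pi_1,b\pi_1)$, with domain $P\times R$, is a pair of the target kind for $R$. This is the generic pair. \qed

\subsection{A note about the hypotheses}

\subsubsection*{Realization cannot always be omitted}
Let $F$ be a set functor that does not preserve weak pullbacks, and put $B(X,Y)=(\emptyset,FX)$ on $\Set\times\Set$. Every coalgebra has a carrier of the form $(\emptyset,Y)$, and $B$ is constant on such objects. So all four implications hold. However, (W) for $(X,1)\to(Z,1)\leftarrow(Y,1)$ says that $F$ weakly preserves the pullback of $X\to Z\leftarrow Y$.

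\subsubsection*{Proposition~\ref{prop:D}{\rm(2,3)} needs an assumption on $\C$}
In $\mathbf{Cat}$, let $BX$ be the discrete category of subcategories of $X$, and let $Bf(A)$ be the subcategory generated by $f(A)$. This functor preserves pullbacks along monos.

Let $f,g\colon(0\to1)\to\mathbb Z/3$ send the non-identity arrow to $1$ and $2$ respectively. They are homomorphisms for the structures that are constant at the largest subcategory. Their pullback is discrete and nonempty, so $f$ and the trivial functor to $\mathbb Z/3$ form a cocone on it. These two functors generate different subcategories. Thus the pullback is a kernel bisimulation but not an AM-precongruence.

\section{Compact spaces and domains}

\subsubsection*{Context}
In this section $\C$ is a category of spaces or of ordered sets, so case (c) of Theorem~\ref{thm:main} applies. A relation or pullback is \emph{nonempty} if its vertex $R$ is. For nonempty $R$, conditions (W) and (L) say that $m$ and $e_R$ split.

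\begin{thm}\label{thm:compact}
Let $B$ be any endofunctor on the category of Stone spaces, or on the category of compact Hausdorff spaces.
\begin{enumerate}[\rm(1)]
\item All kernel bisimulations are AM-bisimulations if and only if $B$ preserves nonempty pullbacks.
\item If $B$ preserves weak pullbacks, then it preserves pullbacks.
\item Suppose that $B$ preserves nonempty pullbacks along monos. Then all HJ-bisimulations are AM-bisimulations if and only if $B$ preserves nonempty relations.
\end{enumerate}
\end{thm}

For the Vietoris functor, the functor of unordered pairs, and the functor of Radon probability measures, the map $B(2\times2)\to B2\times B2$ is not injective. By item (1), each has a kernel bisimulation that is not an AM-bisimulation.

The hypothesis in item (3) cannot be omitted. Let $BX$ be the linear dual of $C(X,\mathbb F_2)$ with the pointwise topology. Each $e_R$ is dual to an inclusion of vector spaces and so splits, but $B$ does not preserve the relation $2\times2$.

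\subsection{Proof of Theorem~\ref{thm:compact}}
Let $N=\omega\cup\{\infty\}$ be the convergent sequence. From a nonempty relation $(R,p,q)$ we build two further relations.

The first is $S=N\times N\times R$, with its two projections $\pi_1,\pi_2$ to $N\times R$. It is the kernel pair of the projection $\pi\colon N\times R\to R$.

For the second, given $\varphi\colon R\to Q$ in $\C$, let $\tilde\varphi\colon N\times R\to R_\varphi$ be the quotient that identifies $(\infty,r)$ with $(\infty,r')$ whenever $\varphi r=\varphi r'$. The equivalence relation is closed, so $R_\varphi$ is compact Hausdorff. It is Stone if $R$ and $Q$ are: the finite levels are clopen copies of $R$, and the map $R_\varphi\to Q$ separates the points at level $\infty$. Let $\tilde R$ be the relation
\[
R_p\xleftarrow{\ \tilde p\ }N\times R\xrightarrow{\ \tilde q\ }R_q .
\]
If $R$ is the pullback of $(f,g)$, then $\tilde R$ is the pullback of $R_p\to R_{fp}\leftarrow R_q$, as one checks level by level.

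\begin{lem}\label{lem:rigid}
Let $B$ preserve nonempty pullbacks along monos. If $e_S$ and $e_{\tilde R}$ split, then $e_R$ is injective.
\end{lem}

\begin{proof}
The functor $B$ preserves monos with nonempty domain. For a nonempty closed subspace $A\subseteq A'$, we may therefore regard $BA$ as a closed subspace of $BA'$. With this convention, $B$ commutes with nonempty preimages and nonempty binary intersections.

For $n\in N$, let $\iota_n\colon R\to N\times R$ be the inclusion at level $n$. For $t\in BR$, put $t_n=B\iota_n(t)$.

\emph{Step 1: the sequence $(t_n)_{n<\omega}$ converges to $t_\infty$.}
Let $t_{n,k}\in BS$ be the image of $t$ under the inclusion at level $(n,k)$. It is the only coupling of $(t_n,t_k)$. Indeed, any coupling lies in
\[
B(\{n\}\times N\times R)\cap B(N\times\{k\}\times R)=B(\{(n,k)\}\times R),
\]
and $B\pi_1$ is injective on this subspace. So a section $s$ of $e_S$ satisfies $s(t_n,t_k)=t_{n,k}$.

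Let $u$ be a cluster point of $(t_n)_{n<\omega}$. Then $(u,u)$ lies in the closure of each of the sets
\[
\{(t_n,t_k)\mid n<k<\omega\}\qquad\text{and}\qquad\{(t_n,t_k)\mid k<n<\omega\}.
\]
In particular it lies in $\lB S$. The subsets
\[
N_<=\{(n,k)\mid n<k\}\cup\{(\infty,\infty)\},\qquad N_>=\{(n,k)\mid n>k\}\cup\{(\infty,\infty)\}
\]
of $N\times N$ are closed. By continuity of $s$,
\[
s(u,u)\in B(N_<\times R)\cap B(N_>\times R)=B(\{(\infty,\infty)\}\times R).
\]
Applying $B\pi_1$ gives $u=B\iota_\infty(v)$ for some $v\in BR$. The continuous map $B\pi$ sends every $t_n$ to $t$, so $v=B\pi(u)=t$. Thus $t_\infty$ is the only cluster point, and by compactness it is the limit.

\emph{Step 2: injectivity.}
Let $\tilde s$ be a section of $e_{\tilde R}$ and put $d=\tilde s\,e_{\tilde R}$. For finite $n$, the pullback of the mono $\tilde p\iota_n$ along $\tilde p$ is $R$, with legs $1_R$ and $\iota_n$. So $t_n$ is the only element of $B(N\times R)$ with image $B\tilde p(t_n)$. Hence $d(t_n)=t_n$. By Step 1 and continuity, $d(t_\infty)=t_\infty$ for every $t\in BR$.

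Suppose that $e_R(t)=e_R(t')$. Then $t$ and $t'$ have the same images in $B(pR)$ and in $B(qR)$. The maps $\tilde p\iota_\infty$ and $\tilde q\iota_\infty$ factor through $R\to pR$ and $R\to qR$ respectively. So $e_{\tilde R}(t_\infty)=e_{\tilde R}(t'_\infty)$, and
\[
t_\infty=d(t_\infty)=d(t'_\infty)=t'_\infty .
\]
Applying $B\pi$ gives $t=t'$.
\end{proof}

Item (3) of Theorem~\ref{thm:compact} follows from the lemma and Theorem~\ref{thm:main}(4). The `if' part of item (1) follows from Theorem~\ref{thm:main}(1).

For the `only if' part, Theorem~\ref{thm:main}(1) says that $m$ splits for every nonempty pullback. Applied to the kernel pair of a mono, this shows that $B$ preserves monos with nonempty domain. For a nonempty pullback along a mono, $m$ is then injective, hence invertible. So Lemma~\ref{lem:rigid} is available. If $R$ is a nonempty pullback, then so are $S$ and $\tilde R$, and for all three $e$ is the split epi $m$. The lemma makes $m$ injective for $R$, hence invertible.

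For item (2), only empty pullbacks remain. There $p$ is monic. A functor that preserves weak pullbacks preserves all monos, so $m$ is again injective and split. \qed

\subsection{Posets and domains}
An endofunctor is \emph{locally monotone} if $\varphi\le\psi$ implies $B\varphi\le B\psi$, for the pointwise order. Our cpos need not have least elements, and their morphisms are the continuous maps.

\begin{thm}\label{thm:order}
Let $B$ be a locally monotone endofunctor on the category of posets, of $\omega$-cpos, or of dcpos. All kernel bisimulations are AM-bisimulations if and only if $B$ preserves nonempty pullbacks.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that if $m$ splits for all nonempty pullbacks, then it is injective for all of them. We replace $N$ by the chain $\mathbf 3=\{0<1<2\}$. For $\varphi\colon R\to Q$, put
\[
R_\varphi=(\{0\}\times R)\cup(\{1\}\times Q)\cup(\{2\}\times R).
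\]
Let $\rho\colon R_\varphi\to Q$ be $\varphi$ on the outer levels and the identity on the middle one. Each level keeps its order. For $n<n'$, put $(n,x)\le(n',x')$ when $\rho(n,x)\le\rho(n',x')$. This is a partial order. In the cpo cases, the supremum of a chain or directed set is computed in the highest level that it meets. So $R_\varphi$ and the evident map $\tilde\varphi\colon\mathbf3\times R\to R_\varphi$ belong to $\C$.

Let $R$ be the nonempty pullback of $(f,g)$. Since $p$ and $q$ jointly reflect the order, $(\mathbf 3\times R,\tilde p,\tilde q)$ is the pullback of $R_p\to R_{fp}\leftarrow R_q$. Let $\tilde m$ be its comparison morphism, let $\tilde s$ be a section, and put $d=\tilde s\tilde m$.

Define $\iota_n$, $\pi$ and $t_n$ as before. Local monotonicity gives $t_0\le t_1\le t_2$. For $n=0,2$, the pullback of $\tilde p\iota_n$ along $\tilde p$ is $R$, with legs $1_R$ and $\iota_n$. It is weakly preserved, so $d(t_n)=t_n$. Hence $t_0\le d(t_1)\le t_2$. Applying $B\pi$ and antisymmetry gives
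\[
t=B\pi\,\tilde s\,\tilde m(t_1).
\]
The maps $\tilde p\iota_1$ and $\tilde q\iota_1$ factor through $p$ and $q$, so $\tilde m(t_1)$ depends only on $m(t)$. Thus $m$ is injective.
\end{proof}

\section{Finitary functors on toposes}

\subsubsection*{Context}
In this section $\E$ is a nondegenerate Grothendieck topos, $\Delta\colon\Set\to\E$ is the constant object functor, and $F$ is a finitary set functor. The \emph{extension} of $F$ to $\E$ is the coend over finite sets
\[
BX=F_\E X=\int^{n}\Delta(Fn)\times X^n .
\]
On presheaves this applies $F$ pointwise. On nominal sets it applies $F$ to the underlying set. We have $F_\E\Delta\cong\Delta F$. The maps $A\times X^n\to(A\times X)^n$ give $F_\E$ a strength, so case (b) of Theorem~\ref{thm:main} applies.

We move elementary facts from $\Set$ to $\E$ by Lemma~\ref{lem:transfer} in the Appendix, and refer to this as \emph{transfer}.

\begin{defi}
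Let $H$ be a finite group.
\begin{enumerate}[(1)]
\item $H$ \emph{occurs} in $\E$ if some object $T$ has a free $H$-action such that every $H$-set $K$ admitting an equivariant morphism $T\to\Delta K$ has a fixed point.
\item $F$ \emph{has $H$-invariant couplings} if the following holds. Whenever $R$ is an invariant relation between finite $H$-sets and $R$ has a fixed point, every fixed element of $\lF R$ has a fixed coupling in $FR$. We add the words \emph{over pullbacks} when this is required only for relations that are pullbacks of equivariant maps.
\end{enumerate}
\end{defi}

The first notion depends only on $\E$, and the second only on $F$.

\begin{thm}\label{thm:topos}\leavevmode
\begin{enumerate}[\rm(1)]
\item All kernel bisimulations for $F_\E$ are AM-bisimulations if and only if either
\begin{enumerate}[\rm(i)]
\item $F$ preserves nonempty pullbacks, or
\item $\E$ is Boolean, $F$ weakly preserves nonempty pullbacks, and $F$ has $H$-invariant couplings over pullbacks for every $H$ that occurs in $\E$.
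\end{enumerate}
\item Suppose that $F$ preserves nonempty pullbacks along monos. All HJ-bisimulations for $F_\E$ are AM-bisimulations if and only if either
\begin{enumerate}[\rm(i)]
\item $F$ preserves nonempty relations, or
\item $\E$ is Boolean and $F$ has $H$-invariant couplings for every $H$ that occurs in $\E$.
\end{enumerate}
\end{enumerate}
\end{thm}

The theorem does not extend to all strong endofunctors on $\E$: the power object functor satisfies both implications in every topos~\cite{staton}.

\subsection{Proof of Theorem~\ref{thm:topos}}

\begin{lem}\label{lem:groups}
Let $G$ be a finite group and $K$ a $G$-set. Suppose that each subgroup of $G$ that occurs in $\E$ fixes a point of $K$. Then every object $T$ with a free $G$-action has an equivariant morphism to $\Delta K$.
\end{lem}

\begin{proof}
We use induction on $|G|$. If $G$ occurs, take the constant morphism at a fixed point. Otherwise there is an equivariant $T\to\Delta\Lambda$ for some $G$-set $\Lambda$ without fixed points. Choose a point $\lambda$ in each orbit of $\Lambda$. Its stabilizer $H_\lambda$ is a proper subgroup, and acts freely on the fibre $T_\lambda$. By induction there are $H_\lambda$-equivariant morphisms $T_\lambda\to\Delta K$. They extend to a $G$-equivariant morphism on $T\cong\coprod_\lambda G\times_{H_\lambda}T_\lambda$.
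\end{proof}

We first bring the two items into the same form. Both sides of item (1) imply that $F$ weakly preserves nonempty pullbacks. For the left side, apply (W) to constant cospans and note that $\Delta$ reflects epis. So in item (1) we may assume this property. Set functors preserve nonempty injections, so $F$ then preserves nonempty pullbacks along monos. By transfer, $R\times\lB R=R\times P$ for every pullback $R$ in $\E$, so (W) for a cospan is (L) for its pullback.

We therefore prove item (2), using Theorem~\ref{thm:main}(4). Item (1) follows by reading `relation' as `relation that is a pullback' throughout; we note the checks needed for this reading.

If (i) holds, then $R\times e_R$ is invertible for every relation in $\Set$. By transfer the same is true in $\E$, so (L) holds. Three implications remain.

\subsubsection*{If {\rm(L)} always holds and {\rm(i)} fails, then $\E$ is Boolean}
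This adapts Diaconescu's argument~\cite{diaconescu}. Take a relation $(R,p,q)$ in $\Set$, a point $r_0\in R$, and distinct $t,t'\in FR$ with $e_R(t)=e_R(t')$. Let $U\mono A$ be any subobject in $\E$.

For a function $\varphi$ on $R$, let $R_\varphi$ be the quotient of $A\times\Delta R$ by
\[
(x,r)\sim(x,r')\iff r=r'\ \text{ or }\ (x\in U\text{ and }\varphi r=\varphi r').
\]
Then $\tilde R=A\times\Delta R$ is a relation between $R_p$ and $R_q$. If $R$ is the pullback of $(f,g)$, then $\tilde R$ is their pullback over $R_{fp}$. Write $e=e_{\tilde R}$. The strength gives a morphism $A\to B\tilde R$, written $x\mapsto t_x$, which pushes $t$ forward along $r\mapsto(x,r)$. Define $t'_x$ likewise.

For $x\in A$ and $\tau\in B\tilde R$ we have:
\begin{enumerate}[(a)]
\item $t_x\ne t'_x$;
\item if $x\in U$, then $e(t_x)=e(t'_x)$;
\item if $e(\tau)=e(t_x)$, then $x\in U$ or $\tau=t_x$; and likewise for $t'$.
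\end{enumerate}
By transfer it suffices to check these in $\Set$. For (a), project to $FR$. For (b), the maps from $R$ to $R_p$ and $R_q$ at $x$ factor through $pR$ and $qR$, where the images of $t$ and $t'$ agree. For (c), if $x\notin U$ then the map $R\to R_p$ at $x$ is injective, and its preimage in $\tilde R$ is $\{x\}\times R$. The functor $F$ preserves this pullback.

Condition (L) gives $\ell\colon\tilde R\times\lB\tilde R\to B\tilde R$ with $e\ell=\pi_2$. Put
\[
U'=\{x\in A\mid \ell((x,r_0),e(t_x))=t_x\ \text{ and }\ \ell((x,r_0),e(t'_x))=t'_x\}.
\]
By (c), $U\cup U'=A$. By (a) and (b), $U\cap U'=0$. So $U$ has a complement.

\subsubsection*{If {\rm(L)} always holds, then $F$ has invariant couplings}
Let $T$ witness that $H$ occurs. Let $R\subseteq X\times Y$ be an invariant relation between finite $H$-sets, with a fixed point $r_0$. Let $(a,b)\in\lF R$ be fixed, and let $K\subseteq FR$ be the $H$-set of its couplings.

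Put $X_T=(T\times\Delta X)/H$, and define $Y_T$ and $R_T$ similarly. For $\tau\in T$, write $\iota_\tau$ for each of the maps $x\mapsto[\tau,x]$. In $\Set$, when $T$ is free, the span $X_T\leftarrow R_T\to Y_T$ is a disjoint union of copies of $X\leftarrow R\to Y$, and $\iota_\tau$ is the inclusion of one copy. So $R_T$ is a relation, and is a pullback if $R$ is. Since $F$ preserves nonempty preimages, each coupling of $(F\iota_\tau a,F\iota_\tau b)$ equals $F\iota_\tau(k)$ for a unique $k\in K$. These facts transfer to $\E$.

The morphism
\[
T\to R_T\times\lB R_T,\qquad\tau\mapsto\bigl(\iota_\tau r_0,\ (F\iota_\tau a,F\iota_\tau b)\bigr)
\]
is $H$-invariant. Composing it with the lifting given by (L) yields an invariant morphism $T\to BR_T$. By the previous paragraph, this has the form $\tau\mapsto F\iota_\tau(k(\tau))$ for a unique $k\colon T\to\Delta K$. For $h\in H$ we have $\iota_{h\tau}=\iota_\tau\circ h^{-1}$, so invariance and uniqueness give $k(h\tau)=h\,k(\tau)$. By the choice of $T$, the set $K$ has a fixed point.

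\subsubsection*{If {\rm(ii)} holds, then {\rm(L)} always holds}
A \emph{configuration} $c$ consists of
\begin{enumerate}[$\bullet$]
\item a relation $R_c\subseteq X_c\times Y_c$ between finite sets,
\item a point $r_c=(x_c,y_c)\in R_c$, and
\item an element $(a_c,b_c)\in\lF R_c$,
\end{enumerate}
subject to minimality: no proper subset $X'\subset X_c$ containing $x_c$ has $a_c\in FX'$, and likewise for $y_c$ and $b_c$. The automorphism group $G_c$ of $c$ is finite. It acts on the set $K_c$ of couplings of $(a_c,b_c)$. Below, $c$ ranges over representatives of the isomorphism classes.

Let $R\mono X\times Y$ be a relation in $\E$. Since $\E$ is Boolean, $R$ and the two equality relations have complements. We use transfer for the coherent theory of such data. Let
\[
T_c\mono X^{X_c}\times Y^{Y_c}
\]
be the object of pairs of injections $(\varphi,\psi)$ that preserve and reflect the relation. It is defined by a coherent formula, and $G_c$ acts freely on it. For item (1), add the axiom of difunctionality, $RR^\circ R\subseteq R$, which pullbacks satisfy. Then $T_c=0$ unless $R_c$ is difunctional, and a difunctional $R_c$ is the pullback of its own $G_c$-equivariant pushout.

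We claim that the following morphism is invertible:
\[
\coprod_cT_c/G_c\longrightarrow R\times\lB R,\qquad
(\varphi,\psi)\mapsto\bigl((\varphi x_c,\psi y_c),\ (F\varphi\,a_c,F\psi\,b_c)\bigr).
\]
By transfer we may work in $\Set$. Take $r=(x,y)\in R$ and $(a,b)\in\lF R$. Since $F$ is finitary and preserves nonempty binary intersections, there is a least finite $X_0\subseteq X$ with $x\in X_0$ and $a\in FX_0$. Define $Y_0$ likewise, and put $R_0=R\cap(X_0\times Y_0)$, which contains $r$. Every coupling of $(a,b)$ lies in
\[
F(p^{-1}X_0)\cap F(q^{-1}Y_0)=FR_0 .
\]
So these data form a configuration. The pairs $(\varphi,\psi)\in T_c$ sent to $(r,(a,b))$ are exactly the isomorphisms from $c$ to this configuration. They exist for just one $c$, and form a single $G_c$-orbit. This proves the claim.

For each $c$ with $T_c\neq0$, assumption (ii) and Lemma~\ref{lem:groups} give an equivariant $k_c\colon T_c\to\Delta K_c$. The morphism
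\[
T_c\to BR,\qquad(\varphi,\psi)\mapsto F\bigl((\varphi\times\psi)|_{R_c}\bigr)\bigl(k_c(\varphi,\psi)\bigr)
\]
is $G_c$-invariant, and its value is a coupling of $(F\varphi\,a_c,F\psi\,b_c)$. By the claim, these morphisms combine to give $R\times\lB R\to BR$ over $\lB R$. This is (L). \qed

\subsection{Examples}

\begin{cor}
Consider the implications kernel $\Rightarrow$ AM and HJ $\Rightarrow$ AM for $F_\E$.
\begin{enumerate}[\rm(1)]
\item For finite powersets, and for finitely supported distributions or subdistributions, each implication holds if and only if $\E$ is Boolean.
\item For finite multisets, each holds if and only if $\E$ is Boolean and no nontrivial finite group occurs in $\E$.
\end{enumerate}
\end{cor}

\begin{proof}
These set functors preserve weak pullbacks and do not preserve the relation $2\times2$. For finite powersets, the union of all couplings of a fixed pair is a fixed coupling. For distributions and subdistributions, so is the average of any coupling over $H$.

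For multisets, let $H$ be nontrivial. Take $X=H+1$, with $H$ acting by translation on the first summand. Take $Y=\{0,1\}$ with the trivial action, and $R=X\times Y$. Let $a$ contain each element of $H$ once. Let $b$ contain $0$ once and $1$ with multiplicity $|H|-1$. A coupling amounts to choosing the element of $H$ that is matched with $0$, so no coupling is fixed.
\end{proof}

The topos of nominal sets is Boolean, and every finite group $H$ occurs in it. Indeed, $H$ acts freely on the nominal set of injections from $H$ into the set of names. This nominal set is a single orbit under permutations of names, so every morphism from it to a constant object is constant. Thus on nominal sets both implications hold for finite powersets and distributions, and both fail for multisets.

A presheaf topos is Boolean only when the indexing category is a groupoid. So on the presheaf categories used for name-passing in \cite{staton}, a pointwise finitary functor satisfies kernel $\Rightarrow$ AM exactly when the underlying set functor preserves nonempty pullbacks.

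\appendix
\section{A principle from categorical logic}

\noindent We use two standard results \cite[Chs.~IX, X]{mm}. A coherent theory has a classifying topos with a generic model, of which every model in a Grothendieck topos is an inverse image. By Deligne's theorem, this classifying topos has enough points: the inverse image functors to $\Set$ jointly reflect isomorphisms.

Call an object or morphism \emph{geometric} if it is constructed from a model by finite limits and small colimits. Constant objects, images, unions, quotients, the functor $F_\E$ and its strength are all obtained in this way.

\begin{lem}[Transfer]\label{lem:transfer}
Fix a coherent theory. Consider an assertion that a geometric morphism is invertible, that two geometric morphisms are equal, or that one geometric subobject is contained in another. If it holds for all models in $\Set$, then it holds for all models in all Grothendieck toposes.
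\end{lem}

\begin{proof}
By taking an equalizer or an intersection, we reduce to the first kind of assertion. Inverse image functors preserve geometric constructions. For the generic model, the morphism is therefore invertible at every point, and hence invertible. So are all its inverse images.
\end{proof}

\end{document}
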